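# THE PRICE OF EQUIVARIANCE UNDER CELLWISE CONTAMINATION

Claude

*Autonomous unpublished manuscript*

We determine how much accuracy a multivariate location estimate must give up in order to be affine equivariant when the cells of the data table are contaminated independently. At a well-conditioned normal model in dimension $d$, with a fraction $\epsilon$ of contaminated cells and a fraction $\eta$ of contaminated cases, the minimax bias is of order $\eta+\epsilon\sqrt d$. We show that affine equivariance multiplies it by $\sqrt{1+\epsilon d}$. Both statements hold up to logarithmic factors in $\epsilon$ and $\eta$. The lower bound applies to every orthogonally equivariant estimate, with no regularity condition. It follows that the critical fraction of contaminated cells is $d^{-1/3}$. For a fixed small $\epsilon$, no casewise outliers, and sample sizes $n$ ranging from polynomial to nearly exponential in $d$, the optimal equivariant error per coordinate has exact order $\sqrt{d/\log n}$.

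*AMS subject classifications.* Primary 62F35; secondary 62H12, 62C20.

*Key words and phrases.* Affine equivariance, cellwise outliers, independent contamination, minimax bias, propagation of outliers.

**1. Introduction.** A statistical procedure is usually required to respect the symmetries of its model. For multivariate location this means affine equivariance: the answer should not depend on the coordinates in which the data are recorded. When a minority of the cases is replaced by arbitrary points [Huber (1964)], this requirement costs almost nothing at the normal model. Projection estimates have a maximum bias that does not depend on the dimension [Adrover and Yohai (2002)], and Tukey's median attains the minimax rate [Chen, Gao and Ren (2018)].

Alqallaf, Van Aelst, Yohai and Zamar (2009) introduced the fully independent contamination model (FICM), in which each cell is replaced independently with probability $\epsilon$. They observed that linear combinations of the variables spread such outliers, and called this effect propagation of outliers. They bounded the breakdown point by $1-(1/2-\delta)^{1/d}$ for affine equivariant estimates that have an additional property, $\delta$-consistency at infinity. They verified this property for the minimum covariance determinant and for $S$-estimates.

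Raymaekers and Rousseeuw (2023) bounded the breakdown point of every orthogonally equivariant estimate by about $1/d$. Their replacement values are chosen after seeing the clean data, which FICM does not allow. Cellwise robust methods have accordingly given up equivariance; see Agostinelli et al. (2015) and the review by Hubert, Raymaekers and Rousseeuw (2026). Liu et al. (2021) give error bounds for coordinate-level corruption without an equivariance constraint. Chen and Cherapanamjeri (2023) found a price of order $\sqrt d$ for affine equivariance under casewise contamination, but it comes from heavy tails and is absent at the normal model.

These results do not say how accurate the *best* equivariant estimate is under FICM, and so how much of the propagation is unavoidable. We answer this question for normal central models. Let $\eta$ be an additional fraction of casewise outliers.

- Equivariance multiplies the minimax bias by $\sqrt{1+\epsilon d}$, up to logarithms in $\epsilon$ and $\eta$. Here $\epsilon d$ is the expected number of contaminated cells in a case. Orthogonal equivariance already incurs this factor, and affine equivariance incurs no more.
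- Let $\epsilon=d^{-a}$ and let the sample size be polynomial in $d$, at least $d^3$. The optimal equivariant error per coordinate tends to zero if $a>1/3$ and to infinity if $a<1/3$.
- Under FICM with a fixed small $\epsilon$, this error has exact order $\sqrt{d/\log n}$ for $d^3\le n\le e^{d/\log d}$. An equivariant estimate needs exponentially many observations to keep it bounded.

Section 2 fixes the contamination neighborhoods and the loss. Section 3 proves the lower bounds. Section 4 constructs an affine equivariant estimate with error of optimal order, and Section 5 finds the minimax bias for all relative sizes of the two kinds of contamination. Section 6 discusses the scope of the results. Three lemmas are proved in the Appendix.

**2. Contamination neighborhoods and maximum bias.** Let $Y\sim H_0$ be a random vector in $R^d$. We observe

$$X=(I-B)Y+BZ,\qquad B=\operatorname{diag}(B_1,\dots,B_d),\tag{1}$$

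where $Y,Z,B_1,\dots,B_d$ are independent, $Z$ has an arbitrary distribution on $R^d$, and $B_i$ is Bernoulli with parameter $\epsilon_i\le\epsilon$. Call $\mathcal F^I_\epsilon(H_0)$ the set of distributions of $X$. Casewise outliers are added through

$$\mathcal F_{\epsilon,\eta}(H_0)=\{(1-\eta)P+\eta Q:\ P\in\mathcal F^I_\epsilon(H_0),\ Q\text{ arbitrary}\}.$$

These neighborhoods contain the partially spoiled model of Alqallaf et al. (2009). The choice $\eta=0$ gives FICM.

The central model is a nonsingular normal distribution $H_0=N(\mu,\Sigma)$ with variances $\sigma_i^2$ and correlation matrix $R$. For $\kappa\ge1$, let $\mathcal N_\kappa$ be the class of such distributions for which the eigenvalues of $R$ are at most $\kappa$. Let $\mathcal N^*_\kappa$ be the subclass for which they are also at least $1/\kappa$. Errors are measured by

$$\|x\|_\sigma=\Big(\sum_i x_i^2/\sigma_i^2\Big)^{1/2},$$

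and $\|T-\mu\|_\sigma/\sqrt d$ is called the *error per coordinate*. On $\mathcal N^*_\kappa$ this norm is within a factor $\sqrt\kappa$ of the Mahalanobis norm.

An estimate is *affine equivariant* if it commutes with all affine bijections of $R^d$. It is *orthogonally equivariant* if it commutes with translations and orthogonal maps. We write

$$\rho=\sqrt{1+\epsilon d},\qquad \beta=\eta+\epsilon\sqrt d,\qquad L=\log(1/\epsilon).$$

The Euclidean and operator norms are denoted by $\|\cdot\|$, and total variation distance by TV. The letters $c,C$ stand for positive absolute constants, and $C_\kappa$ depends only on $\kappa$. Their values may change from line to line. The absolute constant $c_0>0$ is fixed and sufficiently small.

**3. Propagation of outliers by all equivariant estimates.** The following bounds already hold at the standard normal model, with $\epsilon_1=\dots=\epsilon_d=\epsilon$.

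THEOREM 1. *Let $0<\epsilon\le1/2$ and $H_0=N(0,I)$.*

(i) *For $0<\eta<1$ there is $H\in\mathcal F_{\epsilon,\eta}(H_0)$ such that every orthogonally equivariant functional satisfies*

$$\|T(H)\|\ge\max\Big\{\eta,\ \eta\sqrt{\epsilon d},\ \frac{\epsilon\sqrt d}2,\ \frac{\epsilon^{3/2}d}{32\sqrt{\log(6/\eta)}}\Big\}.$$

(ii) *For each $n$ there is $P\in\mathcal F^I_\epsilon(H_0)$ such that every orthogonally equivariant estimate $T_n$, based on $n$ independent observations from $P$, satisfies*

$$\|T_n\|\ge\frac{\epsilon^{3/2}d}{32\sqrt{\log(18n)}}$$

*with probability at least $1/3$.*

The proof uses a reflection to force the estimate onto a distant hyperplane. Raymaekers and Rousseeuw (2023) achieve this by moving all the data into the hyperplane. Under FICM we instead make the distribution nearly symmetric about it. The passage from near symmetry to a bias bound is the usual two-point argument [Huber (1964), He and Simpson (1993)]. The auxiliary variable $\tau$ below is borrowed from the Hubbard–Stratonovich representation of the Curie–Weiss model.

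PROOF. Call a hyperplane $M$ an *$\eta$-mirror* of $P$ if $\mathrm{TV}(P,SP)\le\eta$, where $S$ is the reflection in $M$. In that case

$$H=\frac{\max(P,SP)}{1+\mathrm{TV}(P,SP)}$$

is an $S$-invariant probability measure with $H\ge(1-\eta)P$. Equivariance gives $T(H)\in M$.

For samples, let $\alpha$ be the probability under $P$ that $T_n$ lies in the closed halfspace beyond $M$, as seen from the origin. By equivariance, the same event has probability at least $1-\alpha$ under $SP$. Hence $1-\alpha\le\alpha+n\eta$, and $\alpha\ge1/3$ when $\eta=1/(3n)$.

It therefore suffices to find members of $\mathcal F_\epsilon^I(H_0)$ with $\eta$-mirrors at each of the four distances in (i), or farther. For the first distance take $H_0$ itself.

For the second, let $1\le k\le d$. Let $J_1,\dots,J_k$ be independent Bernoulli($\epsilon$) variables, put $J_i=0$ for $i>k$, and let $G\sim N(0,I)$ be independent of $J$. The law $P$ of $X=G+hJ$ belongs to $\mathcal F^I_\epsilon(H_0)$. Choose a unit vector $a$ whose first $k$ entries all equal some $\omega>0$. The vector

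$$X-h\omega\Big(\sum_iJ_i-\epsilon k\Big)a$$

is symmetrically distributed about $M=\{x:a'x=h\omega\epsilon k\}$. Conditioning on $J$ shows that its law is within total variation $h\omega\sqrt{\epsilon k}/2$ of $P$. If $h\omega=\eta/\sqrt{\epsilon k}$, then $M$ is an $\eta$-mirror of $P$ at distance $\eta\sqrt{\epsilon k}$. Take $k=d$.

For the remaining distances, let $\phi_s$ be the $N(0,s^2)$ density and put $g=\phi_{\sqrt{1+\epsilon/2}}$. Minimizing the density ratio over $x$ gives

$$\frac{g(x-\theta)}{\phi_1(x)}\ge(1+\epsilon/2)^{-1/2}e^{-\theta^2/\epsilon}\ge1-\epsilon/2,\qquad|\theta|\le\epsilon/2.\tag{2}$$

Thus $N((\epsilon/2)\mathbf 1,(1+\epsilon/2)I)$ belongs to $\mathcal F^I_\epsilon(H_0)$. It has an exact mirror at distance $\epsilon\sqrt d/2$. Put $u=\log(6/\eta)$. If $\epsilon d<16u$, this also exceeds the fourth distance.

Suppose then that $\epsilon d\ge16u$, and set

$$p=\frac\epsilon4,\qquad s^2=\frac1{8pd},\qquad\tau_0=\sqrt{\frac u{pd}}\le\frac12,\qquad\gamma=\frac\epsilon{2\tau_0},\qquad h=\gamma ds^2.$$

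Let $\pi$ be the law of $d$ independent Bernoulli($p$) variables, and write $V=\sum_iJ_i-pd$ for $J\in\{0,1\}^d$. Give $(J,\tau)$ the joint density proportional to

$$\pi(J)\,e^{\tau V}\phi_s(\tau)\,1\{|\tau|\le\tau_0\}.\tag{3}$$

Take $G\sim N(0,(1+\epsilon/2)I)$ independently, and let $P$ be the law of

$$X=G+hJ-\gamma\tau\mathbf 1.$$

Given $\tau$, the $J_i$ are independent Bernoulli variables with parameter at most $pe^{1/2}\le\epsilon/2$, and $|\gamma\tau|\le\epsilon/2$. By (2), the cells of $X$ are then independent with density at least $(1-\epsilon/2)^2\phi_1$. This density can be written as $(1-\epsilon)\phi_1+\epsilon q_\tau$ for a probability density $q_\tau$. Hence $P$ has the form (1), where $Z$ is generated by drawing $\tau$ and then $d$ independent values from $q_\tau$.

Let $S$ be the reflection in $M=\{x:\mathbf 1'x=hpd\}$. Since $\mathbf 1'X-hpd=\mathbf 1'G-\gamma d(\tau-s^2V)$, we have

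$$SX=\Big(I-\frac2d\mathbf 1\mathbf 1'\Big)G+hJ-\gamma\tau^*\mathbf 1,\qquad\tau^*=2s^2V-\tau.$$

The first term has the same law as $G$. Apart from the indicator, (3) is invariant under $\tau\mapsto\tau^*$. Therefore

$$\mathrm{TV}(P,SP)\le\Pr(|\tau^*|>\tau_0).$$

For $|x|\le1$ we have $1\le E_\pi e^{xV}\le e^{pdx^2}$. As $\tau_0\ge s$, the total mass of (3) is at least $1/2$. For $b=\pm\tau_0/(4s^2)$ it follows that

$$Ee^{b\tau^*}\le2\int\phi_s(\tau)e^{-b\tau+pd(\tau+2s^2b)^2}\,d\tau\le2e^{s^2b^2}\int\phi_s(\tau)e^{-b\tau+\tau^2/(4s^2)}\,d\tau=2\sqrt2\,e^{2s^2b^2}.$$

Markov's inequality gives

$$\Pr(|\tau^*|>\tau_0)\le4\sqrt2\,e^{-\tau_0^2/(8s^2)}=4\sqrt2\,e^{-u}\le\eta.$$

So $M$ is an $\eta$-mirror. Its distance from the origin is $hp\sqrt d=\gamma\sqrt d/8=\epsilon^{3/2}d/(32\sqrt u)$. □

REMARK 1. Correlation increases the bias of affine equivariant functionals. In the second construction take $k=\lceil d/2\rceil$, and let $H$ be the resulting symmetric distribution. Let $R$ be block diagonal, with an identity block on the first $k$ variables and an equicorrelation block with largest eigenvalue $\kappa<\lfloor d/2\rfloor$ on the others. The image $\tilde H$ of $H$ under $R^{1/2}$ lies in $\mathcal F_{\epsilon,\eta}(N(0,R))$, and $a'R^{-1/2}T(\tilde H)=\eta\sqrt{\epsilon k}$. Letting $a$ tend to the leading eigenvector of the second block shows that the maximum bias over $\mathcal N_\kappa$ is at least $\eta\sqrt{\kappa\epsilon d/2}$.

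**4. An affine equivariant estimate of optimal order.** Projection medians minimize the largest outlyingness over all directions [Tyler (1994), Zuo (2003)]. We minimize the largest outlyingness over entire coordinate systems, keeping those in which the data resemble a normal sample with cellwise outliers.

Put $\psi(y)=\max(-1,\min(y,1))$ and $\chi(y)=\min\{1,(2|y|-1)_+\}$. Thus $\chi$ vanishes for $|y|\le1/2$ and equals one for $|y|\ge1$. For $\Lambda\ge1$ and $v,y\in R^N$ define

$$\Phi_v(y)=\Big|\sum_kv_k\psi(y_k)\Big|+\Lambda\sum_k|v_k|\chi(y_k).$$

This is a projection of the winsorized cells plus a weighted count of the large ones. The key lemma says that if most observations have a small value of $\Phi_v$ in some coordinate system, then so does the true center after it is shrunk. The coordinates need not be those in which the contamination took place.

LEMMA 1. *Let $H_0$ be centrally symmetric about $\mu$, let $\epsilon\le1/2$, and let $P\in\mathcal F^I_\epsilon(H_0)$. Let $\xi:R^d\to R^N$ be affine, $q\ge0$ and $1\le u\le\rho^2$. If $P(\Phi_v(\xi(X))>q)\le e^{-11u}$, then*

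$$\Phi_v\Big(\frac{\sqrt u}{16\rho}\,\xi(\mu)\Big)\le400\big(q+e^{-\Lambda^2}\|v\|_1\big).$$

Taking $N=v=u=1$, $q=1/2$ and $\Lambda=1000$ shows that

$$P(|\xi_k(X)|>1/2)\le e^{-11}\quad\text{implies}\quad|\xi_k(\mu)|<16\rho.\tag{4}$$

Suppose that the hypothesis of (4) holds for every $k$ and that $P(\Phi_v(\xi(X))>q)\le e^{-11}$. Since $\psi$ is the identity on $[-1,1]$, the lemma then gives

$$|v'\xi(\mu)|\le C\rho\big(q+e^{-\Lambda^2}\|v\|_1\big).\tag{5}$$

From now on, except in the proof of Lemma 1, we take $\Lambda=\sqrt L$ and $t=\sqrt{8L}$. In particular $e^{-\Lambda^2}=\epsilon$. The next lemma describes the original coordinates $\xi^0_k(x)=(x_k-\mu_k)/(t\sigma_k)$.

LEMMA 2. *Put $q_v(u)=C_1\Lambda(\epsilon\|v\|_1+\sqrt{\kappa u}\,\|v\|)$, where $C_1$ is a sufficiently large absolute constant. Let $0<\epsilon\le c_0$, $H_0\in\mathcal N_\kappa$ and $P\in\mathcal F^I_\epsilon(H_0)$. Then, for all $k$, $v$ and $u\ge1$,*

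$$P(|\xi^0_k(X)|>1/2)\le2\epsilon,\qquad P\big(\Phi_v(\xi^0(X))>q_v(u)\big)\le e^{-16u}.$$

Fix $u_0\in\{1,4,16,\dots\}$. Call an affine bijection $\xi$ of $R^d$ *admissible* for a distribution $H$ if

$$H(|\xi_k|>1/2)\le e^{-13},\qquad H\big(\Phi_v(\xi)>q_v(u)\big)\le e^{-13u}\tag{6}$$

for all $k$, all $v\in R^d$ and all $u\in\{1,4,\dots,u_0\}$. Define

$$O(x,H)=\sup\{\|\xi(x)\|:\ \xi\text{ is admissible for }H\}.$$

Suppose that an admissible map exists and that $O(\cdot,H)$ is finite somewhere. This function is then convex, lower semicontinuous and coercive, so its minimizers form a nonempty compact convex set. Let $T(H)$ be the centroid of this set, taken within its affine hull. [Chen and Cherapanamjeri (2023) also select a point in this way.] In all other cases let $T(H)$ be Tukey's median, the centroid of the deepest halfspace region.

Admissibility depends only on the law of $\xi(X)$, so $T$ is affine equivariant. At an empirical distribution $H_n$ the set of minimizers depends semialgebraically on the data, and $T(H_n)$ is measurable.

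To state the result, put $U(\eta)=\min\{\rho^2,\log(1/\eta)\}$, with $U(0)=\rho^2$, and

$$\mathcal E(\eta)=L\rho\Big\{\frac{\epsilon\sqrt d}{\sqrt{U(\eta)}}+\sqrt{\kappa\log(eU(\eta))}\Big\}.$$

THEOREM 2. *Let $0<\epsilon\le c_0$ and $0\le\eta\le c_0$. With $u_0$ chosen as in the proof, the following bounds hold for all $H_0\in\mathcal N_\kappa$ and $H\in\mathcal F_{\epsilon,\eta}(H_0)$.*

(i) $\|T(H)-\mu\|_\sigma\le C\,\mathcal E(\eta)$.

(ii) *If $n\ge\max(d^3,n_0)$, where $n_0$ is an absolute constant, then with probability at least $1-1/n$,*

$$\|T(H_n)-\mu\|_\sigma\le C\,\mathcal E(\eta+n^{-1/4}).$$

PROOF. Put $(\hat H,\gamma)=(H,0)$ in case (i) and $(\hat H,\gamma)=(H_n,n^{-1/4})$ in case (ii). Let $u_0$ be the largest power of 4 not exceeding

$$\min\Big\{\rho^2,\ \frac1{16}\log\frac1{\eta+\gamma}\Big\}.$$

This minimum is at least one when $c_0$ is small and $n_0$ is large. Also $U(\eta+\gamma)/64\le u_0\le U(\eta+\gamma)$.

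We first show that all sets $F$ of the two kinds appearing in (6) satisfy

$$\hat H(F)\le2H(F)+\gamma,\qquad H(F)\le2\hat H(F)+\gamma.\tag{7}$$

Only case (ii) needs an argument. These sets are computed by piecewise linear networks of bounded depth with $O(d^2)$ weights. A class of such networks with $w$ weights has Vapnik–Chervonenkis dimension $O(w\log w)$ [Bartlett et al. (2019)]. For a class of dimension $D$, the relative deviation inequalities give (7) simultaneously for all its sets, with $CD(\log n)/n$ in place of $\gamma$, with probability at least $1-1/n$ [Boucheron, Bousquet and Lugosi (2005), Theorem 5.1]. Here this quantity is at most $Cn^{-1/3}\log^2n\le n^{-1/4}$. We work on the event where (7) holds.

Write $H=(1-\eta)P+\eta Q$ with $P\in\mathcal F^I_\epsilon(H_0)$. We have $2\epsilon\le e^{-16}$, and $\eta+\gamma\le e^{-16u}$ for $u\le u_0$. By Lemma 2 and (7), the probabilities in (6) for $\xi^0$ under $\hat H$ are at most $4e^{-16u}\le e^{-13u}$, reading $u=1$ for the first one. So $\xi^0$ is admissible for $\hat H$.

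Now let $\xi$ be any admissible map for $\hat H$. By (7) and $P\le2H$, the sets in (6) have $P$-probability at most $6e^{-13u}\le e^{-11u}$. Put $m=\xi(\mu)$ and $y^{(u)}=\sqrt u\,m/(16\rho)$. Lemma 1 gives

$$\Phi_v(y^{(u)})\le C\Lambda\big(\epsilon\|v\|_1+\sqrt{\kappa u}\,\|v\|\big)\tag{8}$$

for all $v$ and all $u\in\{1,4,\dots,u_0\}$.

Let $I_u=\{k:|y^{(u)}_k|\ge1\}$. By (4), $I_1$ is empty. Taking $v$ in (8) to be the indicator of $I_u$ gives

$$|I_u|\le C\big(\epsilon|I_u|+\sqrt{\kappa u|I_u|}\big).$$

Since $c_0$ is small, $|I_u|\le C\kappa u$. On $I_u\setminus I_{u/4}$ we have $|m_k|<32\rho/\sqrt u$. Summing over $u=4,16,\dots,u_0$, we obtain

$$\sum_{k\in I_{u_0}}m_k^2\le C\kappa\rho^2\log u_0.$$

For the other coordinates take $u=u_0$ and $v_k=\psi(y_k^{(u_0)})$. The left side of (8) is at least $\|v\|^2$, so $\|v\|\le C\Lambda(\epsilon\sqrt d+\sqrt{\kappa u_0})$. Outside $I_{u_0}$ we have $m_k=16\rho v_k/\sqrt{u_0}$. Combining the two bounds and taking the supremum over $\xi$ yields

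$$O(\mu,\hat H)\le C\Lambda\rho\Big\{\frac{\epsilon\sqrt d}{\sqrt{u_0}}+\sqrt{\kappa\log(eu_0)}\Big\}.$$

Finally, because $\xi^0$ is admissible,

$$\|T(\hat H)-\mu\|_\sigma=t\,\|\xi^0(T(\hat H))\|\le t\,O(T(\hat H),\hat H)\le t\,O(\mu,\hat H).$$

Since $t\Lambda=\sqrt8\,L$, both assertions follow. □

For fixed $\epsilon$ the finite-sample bounds of Theorems 1 and 2 agree, including the dependence on $n$.

COROLLARY 1. *Fix $0<\epsilon\le c_0$ and $\kappa\ge1$. Let $d$ be large and $d^3\le n\le e^{d/\log d}$. Consider the smallest error per coordinate that an affine equivariant estimate can guarantee with probability $3/4$, uniformly over $H_0\in\mathcal N_\kappa$ and $P\in\mathcal F^I_\epsilon(H_0)$. Up to factors depending only on $\epsilon$ and $\kappa$, it equals*

$$\sqrt{d/\log n}.$$

*The same holds for orthogonally equivariant estimates.*

PROOF. The lower bound is Theorem 1(ii). In Theorem 2(ii), $U=U(n^{-1/4})$ has order $\log n$, and $\log(eU)\le C\log d\le Cd/\log n$. This gives the upper bound. □

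For comparison, the coordinatewise median has error $O(\epsilon)$ per coordinate in this setting.

COROLLARY 2. *Fix $a>0$, $b\ge3$ and $\kappa\ge1$, and let $\epsilon=d^{-a}$ and $n=\lceil d^b\rceil$. As $d\to\infty$, the optimal error per coordinate defined in Corollary 1 tends to infinity if $a<1/3$ and to zero if $a>1/3$.*

PROOF. Up to powers of $\log d$, Theorem 1(ii) bounds it below by $d^{(1-3a)/2}$. Theorem 2(ii) bounds it above by $(1+d^{(1-a)/2})(d^{-a}+d^{-1/2})$. □

REMARK 2. At $\eta=0$ and fixed $\epsilon$ and $\kappa$, Theorem 2(i) gives an affine equivariant functional with bias $O(\sqrt{\log d})$ per coordinate. By Theorem 1(ii), no equivariant estimate can attain this accuracy uniformly unless $\log n$ is at least of order $d/\log d$. Calculations made only at the population level can therefore miss most of the propagation effect. There is no conflict with Theorem 1 of Alqallaf et al. (2009), because we do not impose $\delta$-consistency at infinity.

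**5. Minimax bias under cellwise and casewise contamination.** For fixed $\eta\in(0,c_0]$, $\epsilon d\ge1$ and $\kappa<\lfloor d/2\rfloor$, Theorems 1 and 2 and Remark 1 determine the affine equivariant minimax bias over $\mathcal N_\kappa$. It is $\rho(\sqrt\kappa+\epsilon\sqrt d)$, up to constants and the factor $L$. However, the bound of Theorem 2 does not tend to zero with the amount of contamination. To cover that range we compare directly two coordinate systems that explain the same data.

LEMMA 3. *Let $0<\epsilon\le c_0$ and $0\le\eta\le c_0$. Let $R$ and $\bar R$ be correlation matrices with eigenvalues in $[1/\kappa,\kappa]$. Let the laws of $X$ and $W$ belong to $\mathcal F^I_\epsilon(N(0,R))$ and $\mathcal F^I_\epsilon(N(0,\bar R))$, respectively. Suppose that $A$ is invertible and that the laws of $X$ and $AW+m$ are within total variation $2\eta$. Then*

$$\|m\|\le C_\kappa L\rho\beta.$$

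*If $A$ is diagonal, then $\|m\|\le C_\kappa\sqrt L\,\beta$.*

The maximum bias of a functional $T$ is the supremum of $\|T(H)-\mu\|_\sigma$ over $H_0\in\mathcal N^*_\kappa$ and $H\in\mathcal F_{\epsilon,\eta}(H_0)$. Let $b_{\rm all}$, $b_{\rm orth}$ and $b_{\rm aff}$ be its infimum over all functionals, over orthogonally equivariant functionals and over affine equivariant functionals.

THEOREM 3. *For all $d\ge1$ and $0<\epsilon,\eta\le c_0$,*

$$\tfrac13(\eta+\epsilon\sqrt d)\le b_{\rm all}\le C_\kappa(\eta+\epsilon\sqrt d)\sqrt{\log(1/\epsilon)},$$

*whereas*

$$\frac{c\,(\eta+\epsilon\sqrt d)\sqrt{1+\epsilon d}}{\sqrt{\log(1/\eta)}}\le b_{\rm orth}\le b_{\rm aff}\le C_\kappa(\eta+\epsilon\sqrt d)\sqrt{1+\epsilon d}\,\log(1/\epsilon).$$

*The upper bounds also hold for $\eta=0$.*

PROOF. The lower bound on $b_{\rm orth}$ follows from Theorem 1(i). By (2), $N(0,(1+\epsilon/2)I)$ lies in the neighborhoods of both $N(\pm(\epsilon/2)\mathbf 1,I)$. Two normal distributions with identity covariance and means $2\eta$ apart are within total variation $\eta$, so their neighborhoods also intersect. Hence $b_{\rm all}\ge\max(\eta,\epsilon\sqrt d/2)\ge\beta/3$.

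For the upper bounds, call $m$ a *possible center* of $H$ if $H$ is the image of a member of $\mathcal F_{\epsilon,\eta}(N(0,R))$ under an affine bijection $w\mapsto Aw+m$, for some correlation matrix $R$ with eigenvalues in $[1/\kappa,\kappa]$. By Lemma 3 the possible centers form a bounded set. Let $T^*(H)$ be the centroid of its closed convex hull, or Tukey's median if the set is empty. This functional is affine equivariant.

Let $H\in\mathcal F_{\epsilon,\eta}(H_0)$ with $H_0\in\mathcal N_\kappa^*$. Apply Lemma 3 in the coordinates $(x_k-\mu_k)/\sigma_k$. Every possible center satisfies $\|m-\mu\|_\sigma\le C_\kappa L\rho\beta$, and by convexity so does $T^*(H)$. Allowing only diagonal $A$ in the definition gives the bound on $b_{\rm all}$. □

**6. Concluding remarks.** Every equivariant location estimate propagates cellwise outliers, and the unavoidable amount is governed by the square root of the number of contaminated cells in a case. Up to logarithms, equivariance is free while $\epsilon d$ stays bounded. For well-conditioned variables it remains compatible with a small error per coordinate until $\epsilon$ reaches about $d^{-1/3}$. By then a typical case contains about $d^{2/3}$ contaminated cells.

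The lower bounds have explicit constants and hold for all $\epsilon\le1/2$. The upper bounds require contamination below a small absolute constant, which we have not optimized. The estimates that attain them use bounds on $\epsilon$, $\eta$ and $\kappa$, and we do not know how to compute them efficiently. Logarithmic gaps remain in Theorem 3. Its lower bound must deteriorate as $\eta\to0$, by Remark 2, and the exact order of the population bias at $\eta=0$ is not determined here.

## APPENDIX

**A.1. Proof of Lemma 1.** Write $\Phi=\Phi_v(\xi(X))$ and $\lambda=\sqrt u/(2\rho)\le1/2$. Let $P_\lambda$ be obtained from $P$ by lowering each $\epsilon_i$ to $(1-\lambda)\epsilon_i$. The likelihood ratio of the two laws of $B$ has second moment

$$\prod_i\Big(1+\frac{\lambda^2\epsilon_i}{1-\epsilon_i}\Big)\le e^{2\lambda^2\epsilon d}\le e^{u/2}.$$

By the Cauchy–Schwarz inequality, $\{\Phi>q\}$ has probability at most $e^{-21u/4}<1/128$ under both $P$ and $P_\lambda$.

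We use the standard factorization $B_i=D_iS_i$ into independent Bernoulli variables with parameters $2\epsilon_i$ and $\theta$. The value $\theta=1/2$ gives $P$, and $\theta=(1-\lambda)/2$ gives $P_\lambda$. Given $(y,z,D)$, consider the four conditional laws $\nu_1,\dots,\nu_4$ of $X$ obtained with $Z=z$, with $Y=y$ or $Y=2\mu-y$, and with either value of $\theta$. By the symmetry of $H_0$, the average of $\sum_j\nu_j(\Phi>q)$ over $(Y,Z,D)$ is less than $1/32$. We may therefore fix $(y,z,D)$ so that

$$\nu_j(\Phi>q)\le1/32,\qquad j=1,\dots,4.\tag{9}$$

We need three facts about a real affine function $f$. Write $\|f\|_{(j)}$ for its norm in $L^2(\nu_j)$.

First, for $Y=y$ the conditional mean of $X$ is $x_\theta=y+\theta\operatorname{diag}(D)(z-y)$. Hence $\lambda f(y)=f(x_{(1-\lambda)/2})-(1-\lambda)f(x_{1/2})$. Averaging this with the corresponding identity for $2\mu-y$ gives

$$\lambda|f(\mu)|\le2\max_j\|f\|_{(j)}.\tag{10}$$

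Second, under $\nu_j$ we can write $f=f_0+\sum_if_i(S_i-\theta)$ with $1/4\le\theta\le1/2$. Each $S_i$ has kurtosis at most 3, and so does the sum. The triangle and Cauchy–Schwarz inequalities give $Ef^4\le(1+\sqrt3)^2(Ef^2)^2\le8(Ef^2)^2$. If $\|f\|_{(j)}>0$, the Paley–Zygmund inequality yields

$$\nu_j\big(|f|>\|f\|_{(j)}/2\big)\ge9/128>1/16.\tag{11}$$

Third, if $\|f\|_{(j)}\le2$, then $|f_0|\le2$ and $\sum_if_i^2\le64/3$. Hoeffding's inequality gives

$$E_{\nu_j}(|f|-6\Lambda)_+\le\int_{4\Lambda}^\infty2e^{-3x^2/32}\,dx\le3e^{-\Lambda^2}.\tag{12}$$

Let $K_j=\{k:\|\xi_k\|_{(j)}>2\}$ and $K=\bigcup_jK_j$. For $k\in K_j$, (9) and (11) show that $\nu_j(|\xi_k|>1,\ \Phi\le q)\ge1/32$. Thus $q\ge E_{\nu_j}[\Phi;\Phi\le q]\ge(\Lambda/32)\sum_{k\in K_j}|v_k|$, and

$$\Lambda\sum_{k\in K}|v_k|\le128q.\tag{13}$$

Now take $f=\sum_{k\notin K}v_k\xi_k$. From (13) and the inequality $|x-\psi(x)|\le6\Lambda\chi(x)+(|x|-6\Lambda)_+$ we get

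$$|f|\le6\Phi+128q+\sum_{k\notin K}|v_k|(|\xi_k|-6\Lambda)_+.$$

Put $q^*=134q+100e^{-\Lambda^2}\|v\|_1$. By (9), (12) and Markov's inequality, $\nu_j(|f|>q^*)\le1/32+3/100<1/16$. Then (11) gives $\|f\|_{(j)}\le2q^*$ for every $j$, and (10) gives $\lambda|f(\mu)|\le4q^*$.

For $k\notin K$, (10) also shows that $\lambda|\xi_k(\mu)|/8\le1/2$. At such a value $\psi$ is the identity and $\chi$ vanishes. Therefore

$$\Phi_v\Big(\frac\lambda8\xi(\mu)\Big)\le\frac\lambda8|f(\mu)|+(1+\Lambda)\sum_{k\in K}|v_k|\le\frac{q^*}2+256q.$$

Since $\lambda/8=\sqrt u/(16\rho)$, this proves the lemma. □

**A.2. Proof of Lemma 2.** A standard normal variable exceeds $t/2$ in absolute value with probability at most $e^{-t^2/8}=\epsilon$. This gives the first bound. For the second, note that

$$\Phi_v(\xi^0(X))\le\Phi_v(\xi^0(Y))+3\Lambda\sum_k|v_k|B_k.$$

The vector $\xi^0(Y)$ is centered normal with covariance at most $\kappa I$. Since $\psi$ is odd, $\sum_kv_k\psi(\xi^0_k(Y))$ has mean zero. By the Gaussian Poincaré inequality its variance is at most $\kappa\|v\|^2$. Hence

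$$E\Phi_v(\xi^0(Y))\le\sqrt\kappa\,\|v\|+\Lambda\epsilon\|v\|_1.$$

The function $\Phi_v$ is Lipschitz with constant $3\Lambda\|v\|$. By Gaussian concentration, $\Phi_v(\xi^0(Y))$ exceeds its mean by more than $C\Lambda\sqrt{\kappa u}\,\|v\|$ with probability at most $e^{-17u}$. By Hoeffding's inequality, $\sum_k|v_k|B_k$ exceeds $\epsilon\|v\|_1+C\sqrt u\,\|v\|$ with probability at most $e^{-17u}$. The two probabilities add up to at most $e^{-16u}$. □

**A.3. Proof of Lemma 3.** Write $X=(I-B)Y+BZ$ and $W=(I-\bar B)\bar Y+\bar B\bar Z$. Put $\psi_t(x)=t\psi(x/t)$ and $r(x)=x-\psi_t(x)$, applied to vectors cell by cell. Call a cell *large* if its absolute value exceeds $t/2$. Each cell of $X$ or $W$ is large with probability at most $2\epsilon$. The function $r$ is 1-Lipschitz and vanishes on cells that are not large.

For any vector $v$, any standard normal variable $\zeta$ and any event $F$, splitting at level $t$ gives

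$$E|v'\psi_t(X)-v'Y|\le3\epsilon t\sqrt d\,\|v\|,\qquad E[|\zeta|;F]\le t\Pr(F)+\epsilon.\tag{14}$$

The first bound also holds for $(W,\bar Y)$. By the total variation assumption, any copy of $X$ can be coupled with a copy of $W$ so that $X=AW+m$ with probability at least $1-2\eta$, and conversely. We enlarge the probability space when needed.

*Step 1: the case $L\beta\ge1$.* Let $v$ be a unit vector with $v'm=\|m\|$. By (14),

$$E\Phi_v(X/t)\le C(\sqrt\kappa+L\epsilon\sqrt d)/t.$$

Let $q$ be $e^{12}$ times this bound, and put $\xi(w)=(Aw+m)/t$. Then

$$\Pr(\Phi_v(\xi(W))>q)\le e^{-12}+2\eta,\qquad\Pr(|\xi_k(W)|>1/2)\le2\epsilon+2\eta.$$

Both probabilities are at most $e^{-11}$. Applying (5) to the law of $W$ gives $\|m\|\le C\rho(\sqrt\kappa+L\epsilon\sqrt d)\le C_\kappa L\rho\beta$. In Steps 2–4 we may thus assume that $L\beta<1$. In particular $\epsilon t\sqrt d\le3$.

*Step 2: $\|A\|\le C_\kappa$ and $\|A^{-1}\|\le C_\kappa$.* Form $\tilde W$ from $W$ by replacing $\bar Y$ with an independent copy, and put $\Delta=W-\tilde W$. For a fixed vector $a$, the variable $a'\Delta$ is centered normal given $\bar B$. Its conditional variance is at most $2\kappa\|a\|^2$. By Markov's inequality for $\|\bar Ba\|^2$, this variance is at least $\|a\|^2/\kappa$ with probability at least $1-2\epsilon$. Since $\Pr(|\zeta|\ge1/2)>0.6$,

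$$\Pr(|a'\Delta|\le s)\ge1/2\quad\text{implies}\quad\|a\|\le2\sqrt\kappa\,s.\tag{15}$$

Couple $W,\tilde W$ with copies $X,\tilde X$ so that $A\Delta=X-\tilde X$ on an event of probability at least $1-4\eta$. As $\Pr(|X_k|\le2)\ge0.95-\epsilon$, we have $|(A\Delta)_k|\le4$ with probability at least $1/2$. By (15), each row of $A$ has norm at most $8\sqrt\kappa$. So $(A\Delta)_k$ has conditional variance at most $C_\kappa$.

For any unit vector $v$, on the coupling event,

$$|v'A\Delta|\le|v'\psi_t(X)|+|v'\psi_t(\tilde X)|+\sum_k|v_k|\,|(A\Delta)_k|\,1\{X_k\text{ or }\tilde X_k\text{ is large}\}.$$

By (14), the right side has mean at most $C_\kappa(1+\epsilon t\sqrt d)\le C_\kappa$. Markov's inequality and (15) give $\|A'v\|\le C_\kappa$. Exchanging the roles of $X$ and $W$ bounds $\|A^{-1}\|$.

*Step 3: winsorizing in the two coordinate systems gives nearly the same result.* Fix a unit vector $v$ with $v'm=\|m\|$. Put $a=A'v$ and $w(x)=A^{-1}(x-m)$, and define

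$$D(x)=v'\psi_t(x)-a'\psi_t(w(x))=\|m\|-v'r(x)+a'r(w(x)).\tag{16}$$

Let $g(x)=\psi(\sqrt d\,D(x))$. We claim that

$$|E[v'Y\,g(X)]|\le C_\kappa L\beta,\qquad|E[a'\bar Y\,g(AW+m)]|\le C_\kappa L\beta.\tag{17}$$

Put $\zeta=v'Y/\sqrt{v'Rv}$, $f=Rv/\sqrt{v'Rv}$ and $\tilde X=X-2\zeta(I-B)f$. Since $Y-\zeta f$ is independent of $\zeta$, the pairs $(\zeta,X)$ and $(-\zeta,\tilde X)$ have the same law. Thus

$$E[\zeta g(X)]=\tfrac12E\big[\zeta\{g(X)-g(\tilde X)\}\big].$$

Choose copies $W,\tilde W$ that equal $w(X),w(\tilde X)$ on an event of probability at least $1-4\eta$. Let $K$ be the set of indices at which $X$ or $\tilde X$ is large. Define $\bar K$ in the same way from $W$ and $\tilde W$. Each index belongs to each of these sets with probability at most $4\epsilon$. On the coupling event, (16) gives $|D(X)-D(\tilde X)|\le2|\zeta|\Gamma$, where

$$\Gamma=\sum_{k\in K}|v_kf_k|+\sum_{i\in\bar K}|a_i(A^{-1}f)_i|+\Big(\sum_{i\in\bar K}a_i^2\Big)^{1/2}\|A^{-1}\|\,\|Bf\|.$$

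We have $E\|Bf\|^2\le\epsilon\|f\|^2\le\epsilon\kappa$. Step 2 and the Cauchy–Schwarz inequality therefore give $E\Gamma\le C_\kappa\epsilon$. Treating separately the event $|\zeta|>t$ and the failure of the coupling, we find

$$|E[\zeta g(X)]|\le t^2\sqrt d\,E\Gamma+\epsilon+4t\eta\le C_\kappa L\beta.$$

This proves the first bound in (17). As a function of $w$, the last expression in (16) is $\|m\|+a'r(w)-v'r(Aw+m)$, which has the same form. The same argument therefore proves the second bound.

Now couple $X$ and $W$ so that $X=AW+m$ on an event $\Omega$ with $\Pr(\Omega)\ge1-2\eta$. Write $D=D(X)$ and $g=g(X)$. On $\Omega$ we have $D=v'\psi_t(X)-a'\psi_t(W)$. By (14), replacing these two terms with $v'Y$ and $a'\bar Y$, and then dropping the restriction to $\Omega$, changes $E[D;\Omega]$ and $E[Dg;\Omega]$ by at most $C_\kappa t\beta$. Using $EY=E\bar Y=0$ and (17), we obtain

$$|E[D;\Omega]|\le C_\kappa L\beta,\qquad E[Dg;\Omega]\le C_\kappa L\beta.\tag{18}$$

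Since $Dg\ge0$ and $|D|\le Dg+d^{-1/2}$, every event $F\subset\Omega$ satisfies

$$E[|D|;F]\le C_\kappa L\beta+\Pr(F)/\sqrt d.\tag{19}$$

*Step 4: conclusion for general $A$.* Suppose first that $\epsilon d\le1/16$. Let $F$ be the part of $\Omega$ on which $X$ or $W$ has a large cell. Then $\Pr(F)\le4\epsilon d$ and $\Pr(\Omega\setminus F)\ge1/2$. By (16), $D=\|m\|$ on $\Omega\setminus F$. Thus (18) and (19) give

$$\|m\|/2\le|E[D;\Omega]|+E[|D|;F]\le C_\kappa L\beta+4\epsilon\sqrt d,$$

which is the required bound.

Suppose next that $\epsilon d>1/16$. Then $d^{-1/2}\le16\beta$, so $E[|D|;\Omega]\le C_\kappa L\beta$ by (19). Take the affine map $\xi(w)=(Aw+m,w)/t$ into $R^{2d}$, with weights $v^*=(v,-a)$. On $\Omega$ the first term of $\Phi_{v^*}(\xi(W))$ equals $|D|/t$. Hence

$$E[\Phi_{v^*}(\xi(W));\Omega]\le C_\kappa L\beta/t+2\Lambda\epsilon\|v^*\|_1\le C_\kappa L\beta/t.$$

As in Step 1, (5) applies to the law of $W$ with $q=C_\kappa L\beta/t$. Since $(v^*)'\xi(0)=\|m\|/t$, it gives $\|m\|\le C_\kappa L\rho\beta$.

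*Step 5: diagonal $A$.* The laws $N(m_k,A_{kk}^2)$ and $N(0,1)$ are within total variation $2\eta+2\epsilon$. As $c_0$ is small, $|m_k|\le1$ and $|A_{kk}|\le2$. Take $v$ and $\Omega$ as in Step 3. As in (14), the variables $v'\psi_{3t}(X)$ and $v'\psi_{3t}(AW+m)$ are within $C\epsilon t\sqrt d$ in $L^1$ of $v'Y$ and $v'A\bar Y+\|m\|$, respectively. They agree on $\Omega$. Integrating over $\Omega$ and using the second bound in (14) on its complement gives $(1-2\eta)\|m\|\le C_\kappa t\beta$. □
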